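\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\goth{\mathfrak}
\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\eps{\varepsilon}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Centralisers of symmetric operators as holonomy groups of complete and closed pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a symmetric operator on a pseudo-Euclidean space and $G^0_L$ the identity component of its centraliser in the orthogonal group. Bolsinov and Tsonev realised $G^0_L$ as the holonomy group of a metric defined near a point. We prove that, for every $L$, it is the holonomy group of a geodesically complete real-analytic manifold. If $G^0_L$ is perfect, and in a number of other cases, we realise it on a manifold that is both closed and complete. We also show that for some $L$ no closed manifold has this holonomy group.
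\end{abstract}

\section{Introduction and main results}

Since the work of Berger \cite{Ber}, new holonomy groups have usually been realised in three stages: by a local metric, by a complete metric, and on a closed manifold. For $G_2$ and $\mathrm{Spin}(7)$ these stages are due to Bryant \cite{Br}, Bryant and Salamon \cite{BS}, and Joyce \cite{Joy} respectively.

\begin{definition}
Let $g$ be a non-degenerate symmetric bilinear form on a real vector space $V$. We say that $H\subset \OO(g)$ is the holonomy group of a connected pseudo-Riemannian manifold $M$ if some linear isometry $T_xM\to V$ identifies $H$ with the group of parallel transports along all loops based at $x$.
\end{definition}

\noindent{\bf Problem.} Suppose that $H$ is the holonomy group of a local metric. Is it the holonomy group of a geodesically complete manifold? Of a closed one?

\medskip

For indefinite metrics these are separate questions, because a closed manifold need not be complete. They have been studied in Lorentzian signature, see \cite{Baum, BLL, Sch}. In higher index even the local classification is unknown \cite{GL}, but there is a large family of examples. For a $g$-symmetric operator $L:V\to V$, put
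$$
G_L=\{X\in \OO(g)~|~XL=LX\},
$$
and let $G^0_L$ and $\goth g_L$ be the identity component and the Lie algebra of $G_L$. Bolsinov and Tsonev \cite{BT} proved that $G^0_L$ is always a holonomy group. Boubel \cite{Bou} parametrised all germs of metrics for which $L$ is parallel, showed that a generic germ has holonomy $G^0_L$, and treated the K\"ahler and hyperk\"ahler analogues. These results are local. Conformal changes and cut-off functions do not in general preserve the condition $\nabla L=0$, and if the eigenvalues of $L$ are not real, the metric is even forced to be holomorphic.

Our first result removes the locality for all $L$.

\begin{theorem}\label{complete}
For every $g$-symmetric operator $L$, the group $G^0_L$ is the holonomy group of a simply connected, geodesically complete, real-analytic pseudo-Riemannian manifold $M$. If the spectrum of $L$ is real, then $M$ can be chosen diffeomorphic to $V$.
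\end{theorem}

For closed manifolds the answer depends on the Jordan form of $L$.

\begin{definition}
Let $m_1>\dots>m_s$ be the distinct sizes of the Jordan blocks of $L$ with eigenvalue $\lambda\in\CC$, and let $k_a$ be the number of blocks of size $m_a$. We call $(k_1,\dots,k_s)$ the multiplicity sequence of $\lambda$. The essential sequence of $\lambda$ is $(k_1,\dots,k_{s-1})$ if $\lambda\in\R$ and $m_s=1$, and $(k_1,\dots,k_s)$ otherwise.
\end{definition}

\begin{theorem}\label{closed}
Assume that the essential sequence of each eigenvalue of $L$ satisfies one of the following conditions:
\begin{itemize}
\item[{\rm (i)}] no term equals $2$, and no two consecutive terms equal $1$ {\rm(}the empty sequence is allowed{\rm)};
\item[{\rm (ii)}] the first term is at least nine times the number of terms.
\end{itemize}
Then $G^0_L$ is the holonomy group of a closed, geodesically complete pseudo-Riemannian manifold. In particular, this is true whenever $\goth g_L$ is perfect, i.e., $[\goth g_L,\goth g_L]=\goth g_L$.
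\end{theorem}

For example, the theorem applies to $L\oplus L\oplus L$ for any $L$. It is natural to ask whether its hypothesis can be dropped. It cannot.

\begin{theorem}\label{obstruction}
Assume that an eigenvalue $\lambda$ of $L$ has exactly two Jordan blocks, both of size $m$, and that $m\ge2$ or $\lambda\notin\R$. Then no closed pseudo-Riemannian manifold, complete or not, has a holonomy group $H$ with $G^0_L\subset H\subset G_L$.
\end{theorem}

The simplest case, $G^0_L=\SO(2,\CC)$, follows from the known flatness of holomorphic Riemannian metrics on compact complex surfaces (see \cite{DZ}). Theorems \ref{closed} and \ref{obstruction} immediately give the following criterion.

\begin{corollary}
Suppose that Jordan blocks of $L$ with the same eigenvalue have the same size {\rm(}for instance, $L$ is semisimple{\rm)}. Then $G^0_L$ is the holonomy group of a closed manifold if and only if every eigenvalue with exactly two blocks is real and has blocks of size one.
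\end{corollary}

We do not obtain such a criterion for arbitrary $L$. Theorems \ref{closed} and \ref{obstruction} cover all operators with $\dim V\le4$. The first Jordan types they leave undecided have blocks of sizes $(3,2)$ and $(2,2,1)$.

The paper is organised as follows. Section \ref{basics} recalls the description of $\goth g_L$ in terms of truncated polynomials in the nilpotent part $\eps$ of $L$. The use of this calculus for metrics with $\nabla L=0$ is due to Boubel \cite{Bou}. In Section \ref{reduction} we observe that both holonomy and completeness can be tested modulo $\eps$. We then construct complete metrics as iterated warped products (Section \ref{warped}) and on Lie groups (Section \ref{groups}), and pass to closed manifolds (Section \ref{compact}). Theorem \ref{obstruction} is proved in Section \ref{obstr}. The Appendix deals with one case that requires a different Lie group.

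\section{Some basic facts about $G_L$: canonical form and commutators}\label{basics}

The real generalised eigenspaces of $L$ are mutually orthogonal, and $G^0_L$ is the direct product of the corresponding groups \cite[Section 4]{BT}. Taking products of manifolds, we may therefore assume in the proofs of Theorems \ref{complete} and \ref{closed} that the spectrum of $L$ is either $\{\lambda\}\subset\R$ or a pair $\{\lambda,\bar\lambda\}$ of non-real numbers.

We put $\K=\R$ in the first case and $\K=\CC$ in the second. In the second case $V$ has a complex structure, given by a polynomial in $L$, for which $\lambda$ is the only eigenvalue. In both cases $V$ is a module over $A=\K[[\eps]]$, with $\eps$ acting as $L-\lambda$, and the elements of $A$ act as real polynomials in $L$. We write $A_m=A/\eps^mA$ and denote by $\res$ the real part of the coefficient of $\eps^{-1}$ in a Laurent series. In this notation, \cite[Propositions 1, 2 and Appendix]{BT} take the following form.

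\begin{proposition}\label{canonical}
There is a decomposition $V=A_{n_1}e_1\oplus\dots\oplus A_{n_k}e_k$, where $n_1\ge\dots\ge n_k$, such that
$$
g(x,y)=\res\sum_i\sigma_i\eps^{-n_i}x_iy_i .
$$
Here $\sigma_i=\pm1$, and $\sigma_i=1$ if $\K=\CC$. For $i\ne j$ put $n_{ij}=\min(n_i,n_j)$ and define $E_{ij}=-E_{ji}$ by
$$
g(E_{ij}x,y)=\res\,\eps^{-n_{ij}}(x_iy_j-x_jy_i).
$$
Then $\goth g_L=\bigoplus_{i<j}A_{n_j}E_{ij}$.
\end{proposition}

Explicitly, $E_{ij}e_i=\sigma_j\eps^{n_j-n_{ij}}e_j$ and $E_{ij}e_l=0$ for $l\ne i,j$. Hence operators with disjoint pairs of indices commute, and for distinct $i,j,l$
\begin{equation}\label{comm}
[E_{ij},E_{jl}]=-\sigma_j\,\eps^{\,n_j+n_{il}-n_{ij}-n_{jl}}E_{il}.
\end{equation}
The exponent is the distance from $n_j$ to the segment with endpoints $n_i$ and $n_l$. Let $\goth g_{(j)}$ denote the $A$-span of the $E_{il}$ with $i,l\le j$. By \eqref{comm}, this Lie algebra is generated over $A$ by $E_{12},E_{23},\dots,E_{j-1,j}$.

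\begin{lemma}\label{perfect}
$\goth g_L$ is perfect if and only if the multiplicity sequence satisfies {\rm(i)}.
\end{lemma}

\begin{proof}
By \eqref{comm}, $E_{j,j+1}$ lies in $[\goth g_L,\goth g_L]$ exactly when $n_j\ge n_l\ge n_{j+1}$ for some $l\ne j,j+1$. This holds for all $j$ if and only if (i) holds.
\end{proof}

Condition (i) survives the deletion of the last term of a sequence. So the last statement of Theorem \ref{closed} follows from the first.

Let $W_a$ be the $\K$-span of the $e_i$ with $n_i=m_a$, equipped with the form $\langle x,y\rangle=\sum\sigma_ix_iy_i$. Then $V/\eps V=W_1\oplus\dots\oplus W_s$. The action of $\goth g_L$ on this quotient has kernel $\eps\goth g_L$ and image
$$
\bar{\goth g}_L=\bigoplus_a\so(W_a)\oplus\bigoplus_{a<b}\Hom_\K(W_a,W_b).
$$

\section{Step one. Reduction modulo $\eps$}\label{reduction}

Let $M$ be a connected pseudo-Riemannian manifold with a parallel field of operators $L$, such that $(T_xM,g,L)$ is isomorphic to $(V,g,L)$. Its holonomy algebra $\hol$ is contained in $\goth g_L$. If $P$ is a real polynomial in $L$, then the curvature tensor satisfies
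\begin{equation}\label{linear}
R(Px,y)=PR(x,y).
\end{equation}
Indeed, $PR(x,y)$ is skew-symmetric and satisfies the first Bianchi identity. It therefore has the pair symmetry of a curvature tensor, and
$$
g(PR(x,y)z,w)=g(PR(z,w)x,y)=g(R(z,w)Px,y)=g(R(Px,y)z,w).
$$
This argument needs no assumption on the spectrum.

\begin{lemma}\label{nakayama}
If the holonomy algebra of the induced connection on $TM/\eps TM$ contains $\bar{\goth g}_L$, then $\hol=\goth g_L$.
\end{lemma}

\begin{proof}
By the Ambrose--Singer theorem \cite{AS}, $\hol$ is spanned by the parallel transports of the operators $R(x,y)$. By \eqref{linear}, it is an $A$-module. The hypothesis says that $\goth g_L=\hol+\eps\goth g_L$. Iterating, we get $\goth g_L=\hol+\eps^r\goth g_L$ for all $r$, and $\eps$ is nilpotent.
\end{proof}

A $\K$-analytic function of $z_0\in U\subset\K^N$ extends by Taylor's formula to arguments $z=z_0+\eps z_1+\eps^2z_2+\cdots$ with $z_0\in U$. This extension commutes with sums, products, compositions and partial derivatives.

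\begin{lemma}\label{ode}
Consider a system $\dot z=\sum_j\eps^jF_j(t,z)$ in which each component of $z$, and the corresponding equation, is truncated at some power of $\eps$. Let the $F_j$ be smooth on $\R\times U$ and $\K$-analytic in $z$. Then $z_0$ satisfies the reduced system $\dot z_0=F_0(t,z_0)$, and $z(t)$ exists on every interval on which $z_0(t)$ exists in $U$.
\end{lemma}

\begin{proof}
For $r\ge1$, the coefficient of $\eps^r$ is a linear inhomogeneous system for $z_r$. Its coefficients are smooth in $(t,z_0)$ and polynomial in $z_1,\dots,z_{r-1}$. The claim follows by induction on $r$.
\end{proof}

\section{Step two: Complete realisation}\label{warped}

Let $X_1,\dots,X_s$ be connected manifolds with torsion-free connections, and let $f_a:X_a\to\K$ be a function with a non-degenerate critical point $o_a$. If $\K=\CC$, all these objects are assumed holomorphic. On $X=X_1\times\dots\times X_s$ we have the product connection $\nabla^0$ and the connection
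\begin{equation}\label{barnabla}
\bar\nabla_uv=\nabla^0_uv+C(u,v),\qquad
C(u,v)=\sum_{a=2}^s\bigl(df_{a-1}(u)\,v_a+df_{a-1}(v)\,u_a\bigr),
\end{equation}
where $u_a$ is the component of $u$ tangent to $X_a$.

\begin{lemma}\label{tower}
The holonomy algebra of $\bar\nabla$ at $o=(o_1,\dots,o_s)$ contains the holonomy algebra of each $X_a$ and all the spaces $\Hom_\K(T_{o_a}X_a,T_{o_b}X_b)$, $a<b$.
\end{lemma}

\begin{proof}
Let $v$ be parallel along a loop in the copy of $X_a$ through $o$. On this copy $df_{a-1}=0$. Hence $v_a$ is parallel in $X_a$, the vector $e^{f_a}v_{a+1}$ is constant, and the other components are constant. This proves the first claim.

The tensor $C$ vanishes at $o$, so at this point
$$
\bar R(u,v)w=R^0(u,v)w+(\nabla^0_uC)(v,w)-(\nabla^0_vC)(u,w).
$$
For $u$ tangent to $X_a$ and $v$ tangent to $X_{a+1}$, this equals $\mathrm{Hess}f_a(u,w_a)\,v$. Such operators span $\Hom_\K(T_{o_a}X_a,T_{o_{a+1}}X_{a+1})$, and their commutators give the remaining spaces.
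\end{proof}

For a $\K$-analytic manifold $Y$, let $Y(A_m)$ be the manifold of $(m-1)$-jets at $0$ of $\K$-analytic curves in $Y$. A chart $U\subset\K^N$ of $Y$ gives the chart $U+\eps A_m^N$ of $Y(A_m)$, and the transition maps are the Taylor extensions of those of $Y$. Thus the tangent spaces of $Y(A_m)$ are free $A_m$-modules, and $\K$-analytic tensors on $Y$ extend to $A_m$-multilinear tensors on $Y(A_m)$. This is the classical lifting construction, cf.\ \cite{YI}.

\begin{proposition}\label{warp}
For each $a$, let $(X_a,h_a)$ be a simply connected $\K$-analytic manifold with a $\K$-analytic metric. Assume that $T_{o_a}X_a$ is isometric to $W_a$, that the holonomy algebra is $\so(W_a)$, and that all geodesics are defined on the whole of $\K$. Let $f_a$ be a $\K$-analytic function on $X_a$ with a non-degenerate critical point at $o_a$ and $f_a(o_a)=0$, and put $f_0=0$. Then the metric
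\begin{equation}\label{metric}
g=\res\sum_{a=1}^s\eps^{-m_a}\,e^{2f_{a-1}(z_{a-1})}\,h_a(dz_a,dz_a)
\end{equation}
on $M=X_1(A_{m_1})\times\dots\times X_s(A_{m_s})$, where $z_a\in X_a(A_{m_a})$, is complete and has holonomy group $G^0_L$.
\end{proposition}

\begin{proof}
Formula \eqref{metric} makes sense because $m_{a-1}>m_a$. The metric is non-degenerate because the matrix of $e^{2f_{a-1}}h_a$ is invertible over $A_{m_a}$. At the constant jet $o$, the triple $(T_oM,g,\lambda+\eps)$ is isomorphic to $(V,g,L)$.

We vary the energy with respect to $z_a$. Since the pairing $\res(\eps^{-m_a}\xi\eta)$ on $A_{m_a}$ is non-degenerate, we obtain the geodesic equations
\begin{equation}\label{geod}
\frac{D}{dt}\bigl(e^{2f_{a-1}}\dot z_a\bigr)=
\eps^{m_a-m_{a+1}}e^{2f_a}\,h_{a+1}(\dot z_{a+1},\dot z_{a+1})\,\grad f_a .
\end{equation}
Here $D/dt$ and $\grad$ refer to the extension of $h_a$, and the right hand side is absent for $a=s$. In a chart, \eqref{geod} has the form $\ddot z+\Gamma_z(\dot z,\dot z)=0$ with $\Gamma_z$ symmetric and $A$-bilinear. So the Christoffel symbols of $g$ are $A$-bilinear, and $L=\lambda+\eps$ is parallel.

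Let $x(t)$ be the projection of $z(t)$ to $X$. Modulo $\eps$, equation \eqref{geod} reads $\frac{D}{dt}(e^{2f_{a-1}}\dot x_a)=0$, which is the geodesic equation of \eqref{barnabla}. Its solutions are
$$
x_a(t)=\gamma_a\Bigl(\int_0^te^{-2f_{a-1}(x_{a-1}(\tau))}\,d\tau\Bigr),
$$
where $\gamma_a:\K\to X_a$ is a geodesic. By induction on $a$, they exist for all $t\in\R$. Divide any compact time interval into finitely many pieces, on each of which $x(t)$ stays in a product chart. Lemma \ref{ode}, applied on each piece, shows that $g$ is complete.

The same reduction shows that the connection induced on $TM/\eps TM$ is the pull-back of $\bar\nabla$ under the fibration $M\to X$. The fibres are contractible, so these two connections have the same holonomy and $M$ is simply connected. It remains to apply Lemmas \ref{tower} and \ref{nakayama}.
\end{proof}

To prove the first statement of Theorem \ref{complete}, consider the quadric
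$$
\{(y_0,y)\in\K\oplus W_a~|~y_0^2+\langle y,y\rangle=1\}.
$$
Let $X_a$ be the universal covering of its component through $o_a=(1,0)$, and let $f_a=y_0-1$. The induced metric has constant curvature one, so its holonomy algebra is $\so(W_a)$. Its geodesics solve the linear equations $\ddot\gamma=-c\gamma$, where the constant $c$ is the square of $\dot\gamma$, and so are defined on $\K$. The Hessian of $f_a$ at $o_a$ is $-h_a$. Thus Proposition \ref{warp} applies. The second statement needs a different choice of $X_a$, which is made at the end of the next section.

\section{Step three: Realisation on Lie groups}\label{groups}

Let $[\ ,\ ]$ be an $A$-bilinear Lie bracket on $V$ and $G$ a connected real Lie group with this Lie algebra. We extend $g$ and $L$ by left translations. On left-invariant fields, the Levi-Civita connection is $\nabla_xy=\Lambda_xy$, where
\begin{equation}\label{koszul}
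2g(\Lambda_xy,z)=g([x,y],z)-g([y,z],x)+g([z,x],y).
\end{equation}
Since $A$ acts by symmetric operators, $\Lambda$ is $A$-bilinear. Hence $\Lambda_x\in\goth g_L$ and $L$ is parallel. The Lie algebra $\goth k\subset\goth g_L$ generated by all the $\Lambda_x$ is an $A$-module.

The next lemma is a consequence of the classical description of the holonomy of invariant connections \cite[Chapter X]{KN}. It allows us to avoid computing any curvature.

\begin{lemma}\label{nomizu}
If $\goth k=\goth g_L$, then $\hol$ is an ideal of $\goth g_L$, and $\Lambda$ induces a surjective Lie algebra homomorphism $V\to\goth g_L/\hol$.
\end{lemma}

\begin{proof}
In the left-invariant trivialisation, $\hol$ is the same at all points, and the parallel transport along $\exp(tx)$ is $\exp(-t\Lambda_x)$. So $\Lambda_x$ normalises $\hol$. Moreover, $[\Lambda_x,\Lambda_y]-\Lambda_{[x,y]}=R(x,y)\in\hol$. Thus the induced map is a homomorphism, and its image is a subalgebra that generates $\goth g_L/\hol$.
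\end{proof}

In the same trivialisation, the velocity $v(t)\in V$ of a geodesic satisfies the Euler equation $\dot v=-\Lambda_vv$, that is,
\begin{equation}\label{euler}
g(\dot v,y)=g([v,y],v)\qquad\mbox{for all } y\in V.
\end{equation}
The geodesic exists as long as $v(t)$ does. By Lemma \ref{ode}, $G$ is complete if \eqref{euler} is complete modulo $\eps$.

\begin{proposition}\label{lie}
Let the multiplicity sequence $(k_1,\dots,k_s)$ satisfy {\rm(i)} or {\rm(ii)}. Then the bracket and the group $G$ can be chosen so that

$1)$ $\hol=\goth g_L$;

$2)$ equation \eqref{euler} is complete modulo $\eps$;

$3)$ $G$ has a cocompact lattice $\Gamma$ with discrete image in $\bar G=G/\exp(\eps V)$.
\end{proposition}

We shall assemble the bracket from elementary pieces. For distinct $i,j,l$, put $\mu=\min(n_i,n_j,n_l)$ and let $(i,j\,|\,l)$ be the skew-symmetric $A$-bilinear map
$$
(x,y)\mapsto\sigma_l\,\eps^{n_l-\mu}(x_iy_j-x_jy_i)\,e_l .
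$$
We call $i,j$ its inputs and $l$ its output. Its contribution to $g([x,y],z)$ is $\res\,\eps^{-\mu}(x_iy_j-x_jy_i)z_l$. Write $\Lambda_i=\Lambda_{e_i}$. By \eqref{koszul}, this piece contributes
\begin{equation}\label{contrib}
\eps^{n_{jl}-\mu}E_{jl}\ \mbox{ to }2\Lambda_i,\qquad
\eps^{n_{il}-\mu}E_{li}\ \mbox{ to }2\Lambda_j,\qquad
-\eps^{n_{ij}-\mu}E_{ij}\ \mbox{ to }2\Lambda_l,
\end{equation}
and nothing to the other operators. Its only contributions to \eqref{euler} are
\begin{equation}\label{contrib2}
-\sigma_i\eps^{n_i-\mu}v_jv_l\ \mbox{ to }\dot v_i,\qquad
\sigma_j\eps^{n_j-\mu}v_iv_l\ \mbox{ to }\dot v_j .
\end{equation}

The Lie algebras in this section will be nilpotent, with integer structure constants in the real basis formed by the vectors $\eps^re_i$ (and $\sqrt{-1}\,\eps^re_i$ if $\K=\CC$). We take $G$ simply connected. By Malcev's theorem \cite[Theorem 2.12]{Rag}, the exponentials of the integer vectors generate a cocompact lattice. The same theorem applies to $V/\eps V$, so 3) will hold automatically.

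\begin{proof}[Proof of Proposition \ref{lie} under condition {\rm(i)}]
If $k=1$, then $\goth g_L=0$ and we take the zero bracket. Otherwise, either $k_1\ge3$, or $k_1=1$ and $k_2\ge3$. Thus
\begin{equation}\label{top}
n_1=n_2=n_3\qquad\mbox{or}\qquad n_2=n_3=n_4 .
\end{equation}
If $k_1=4$, we assume here that $W_1$ is real and definite. The remaining case with $k_1=4$ is treated in the Appendix.

For $j\ge6$, let $T_j$ be the elementary piece on the indices $j-2,j-1,j$ whose output is the index congruent to $1$ modulo $3$, the inputs being in increasing order. So $T_6=(5,6\,|\,4)$, $T_7=(5,6\,|\,7)$, $T_8=(6,8\,|\,7)$, and so on. We set
\begin{equation}\label{bracket}
[\ ,\ ]=(1,2\,|\,3)+\kappa\,(2,3\,|\,4)+(1,5\,|\,4)+T_6+\dots+T_k,
\end{equation}
where $\kappa=0$ if $k=3$ or $k_1\ge5$, and $\kappa=2$ otherwise. Terms with an index greater than $k$ are omitted, here and below.

The indices $4,7,10,\dots$ are never inputs, so the corresponding vectors are central. Hence $[[x,y],z]$ is a fixed multiple of $(x_1y_2-x_2y_1)z_2\,e_4$, and its cyclic sum vanishes. Thus \eqref{bracket} is a nilpotent Lie bracket.

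Let us show that $\goth k=\goth g_L$. From \eqref{contrib} and $n_2=n_3$ we get
$$
2\Lambda_1=E_{23}+E_{54},\qquad
2\Lambda_2=E_{31}+\kappa E_{34},\qquad
2\Lambda_3=E_{21}-\kappa E_{24},
$$
\begin{equation}\label{chain}
2\Lambda_{j-2}\equiv\pm E_{j-1,j}\pmod{\goth g_{(j-1)}},\qquad 6\le j\le k .
\end{equation}
By \eqref{comm},
$$
[2\Lambda_2,2\Lambda_3]=\bigl(\sigma_1\eps^{n_1-n_2}-\kappa^2\sigma_4\eps^{n_2-n_4}\bigr)E_{32}.
$$
In view of \eqref{top} and the choice of $\kappa$, the coefficient is invertible in $A$. So $\goth k$ contains $E_{23}$, and also $[E_{23},2\Lambda_2]=-\sigma_3(E_{21}+\kappa E_{24})$. Comparing with $\Lambda_3$ and $\Lambda_1$, we see that $\goth k$ contains $E_{12}$, $\kappa E_{24}$ and $E_{45}$. If $k_1\ge5$, then $2\Lambda_4=-E_{15}-E_{56}$, and we obtain $E_{24}$ from
\begin{equation}\label{five}
[E_{21},2\Lambda_4]=\pm E_{25},\qquad [E_{25},2\Lambda_1-E_{23}]=\pm E_{24}.
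\end{equation}
Since $[E_{32},E_{24}]=\pm E_{34}$, in all cases $\goth k$ contains $\goth g_{(j)}$ for $j=\min(k,5)$. Now \eqref{chain} gives $\goth k=\goth g_L$ by induction on $j$.

By Lemma \ref{nomizu}, $\goth g_L/\hol$ is nilpotent. By Lemma \ref{perfect}, it is perfect. Hence it is zero, which proves 1).

To prove 2), we consider \eqref{contrib2} modulo $\eps$. The components $v_4,v_7,v_{10},\dots$ are constant. Therefore all terms of the system are linear, except possibly
$$
-\sigma_1\eps^{n_1-n_3}v_2v_3\ \mbox{ in }\dot v_1\qquad\mbox{and}\qquad\sigma_2v_1v_3\ \mbox{ in }\dot v_2 .
$$
If $\kappa=0$ or $k_1=3$, then $\dot v_3=\kappa\sigma_3\eps^{n_3-n_4}v_2v_4\equiv0$, and the system is linear. (For $\kappa=0$ this is Guediri's argument for two-step nilpotent groups \cite{Gue}.) If $k_1=1$, then every term of $\dot v_1$ is divisible by $\eps$, so $v_1$ is constant and the system is again linear. If $k_1=4$, then $v_1,\dots,v_4$ satisfy a closed system with the definite first integral $\sum_{i\le4}\sigma_iv_i^2$. They exist for all time, and the remaining equations are linear.
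\end{proof}

\begin{proof}[Proof of Proposition \ref{lie} under condition {\rm(ii)}]
Let $I=\{1\}\cup\{k_1+1,\dots,k\}$. For each $a\ge2$, choose two generators of the $\K$-Lie algebra $\so(W_a)$, and one operator $E_{ij}$ with $i,j\in I$, $e_i\in W_{a-1}$ and $e_j\in W_a$. Two generators exist because $\so(W_a)$ is either semisimple \cite{Kur} or of dimension at most one. Generating pairs form a Zariski open set, so they can be taken with integer coefficients. We get operators
$$
Y_\nu=\sum_{i,j\in I,\ i<j}c^\nu_{ij}E_{ij},\qquad c^\nu_{ij}\in\mathbb Z,\qquad 1\le\nu\le3(s-1).
$$
By \eqref{comm}, they generate $\goth g_L$ over $A$ together with $\goth g_{(k_1)}$.

Take the bracket \eqref{bracket} with $\kappa=0$ and with $k$ replaced by $k_1$, and add to it
$$
\sum_{\nu,i,j}c^\nu_{ij}\,(i,j\,|\,3\nu+4).
$$
Notice that $3\nu+4\le9s-5<k_1$. No output is an input, so this is a two-step nilpotent Lie bracket. The output components of $v$ are constant and \eqref{euler} is linear in the others, which gives 2).

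Among $\Lambda_1,\dots,\Lambda_{k_1}$, the new terms change only the following: they add $-Y_\nu$ to $2\Lambda_{3\nu+4}$, and multiples of $E_{j,3\nu+4}$ with $j>k_1$ to $2\Lambda_1$. So we still have $\goth g_{(3)}\subset\goth k$ and \eqref{five}, whence $\goth g_{(5)}\subset\goth k$. For $6\le j\le k_1$, the operator $E_{2,j-1}$ commutes with every $Y_\nu$, and therefore
$$
[E_{2,j-1},2\Lambda_{j-2}]\equiv\pm E_{2j}\pmod{\goth g_{(j-1)}}.
$$
By induction, $\goth g_{(k_1)}\subset\goth k$. Then all the $Y_\nu$ lie in $\goth k$, and $\goth k=\goth g_L$.

By Lemma \ref{nomizu}, $\goth q=\goth g_L/\hol$ is nilpotent. The perfect algebra $\goth g_{(k_1)}$ maps to zero in $\goth q$, so $\goth q$ is generated by the images under $\Lambda$ of the submodules $Ae_{3\nu+4}$. These lie in $[V,V]$, because $[e_1,e_5]=\pm e_4$ and $[e_{l-2},e_{l-1}]=\pm e_{l-3}\pm e_l$ for $l=7,10,\ldots$, $l\le k_1$. Hence $\goth q=[\goth q,\goth q]$, and $\goth q=0$.
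\end{proof}

We can now finish the proof of Theorem \ref{complete}. If $\K=\R$, each $X_a$ in Proposition \ref{warp} can be chosen analytically diffeomorphic to $\R^{k_a}$. For $k_a=1$ we take a line. For $k_a=2$ we take the hyperbolic plane, up to the sign of the metric, or the universal covering of the one-sheeted hyperboloid. For $k_a\ge3$ we apply Proposition \ref{lie} to the zero operator on $W_a$ and take the universal covering of $G$. This group is nilpotent or, in the case treated in the Appendix, equal to $\widetilde{\SL}_2(\R)\times\R$. In each case we let $f_a$ be the sum of the squares of the coordinates. Then $M$ has a global chart onto $V$. \qed

\section{Step four: Realisation on closed manifolds}\label{compact}

We now prove Theorem \ref{closed}. In the setting of Proposition \ref{lie}, the manifold $\Gamma\backslash G$ is closed and complete. It has a global frame in which $g$ and $L$ are constant. In such a frame the connection form takes values in $\goth g_L$, so the parallel transport along any loop lies in $G^0_L$. Since $\hol=\goth g_L$, the full holonomy group is $G^0_L$.

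It remains to consider the case $\K=\R$, $m_s=1$, where the hypothesis concerns only $(k_1,\dots,k_{s-1})$. Write $V=V'\oplus W_s$, so that all blocks in $V'$ have size at least $2$.

There is a closed complete manifold $(F,g_F)$ with a global orthonormal frame and holonomy algebra $\so(W_s)$. For $k_s=1$ it is a circle, and for $k_s\ge3$ it is given by the first paragraph. For $k_s=2$ we take a torus with the non-flat metric $\pm dx^2\pm(2+\sin x)^2dy^2$. This metric is complete, because the energy and the integral $(2+\sin x)^2\dot y$ keep $\dot x$ and $\dot y$ bounded. If $V'=0$, we take $M=F$.

Otherwise, let $B=\Gamma\backslash G$ be the manifold constructed for $V'$. By Proposition \ref{lie}, it fibres with connected fibres over $\bar B=\bar\Gamma\backslash\bar G$, where $\bar\Gamma$ is the image of $\Gamma$. The vertical bundle is $\eps TB$. Choose a smooth function $f$ on $\bar B$ with a non-degenerate critical point, and put
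$$
M=B\times F,\qquad g=g_B+e^{2f}g_F,\qquad \eps|_{TF}=0 .
$$
The Levi-Civita connection differs from the product connection by the tensor
$$
S(u,v)=df(u)\,v_F+df(v)\,u_F-e^{2f}g_F(u_F,v_F)\grad f .
$$
Since $df\circ\eps=0$, we have $\eps\grad f=0$. As $V'$ has no blocks of size one, it follows that $\grad f\in\eps TB$. In particular, $S(u,\eps v)=0=\eps S(u,v)$, so $L$ is parallel.

The connection on $TM/\eps TM$ is the pull-back of the connection \eqref{barnabla} on $\bar B\times F$, where $\bar B$ carries the torsion-free connection defined by $\Lambda$ modulo $\eps$. Lemmas \ref{tower} and \ref{nakayama} give $\hol=\goth g_L$. The manifold $M$ again has a global frame in which $g$ and $L$ are constant, so its holonomy group is $G^0_L$.

Finally, let $(b(t),y(t))$ be a geodesic, and let $v(t)\in V'$ be the velocity of $b(t)$ in the left-invariant frame. Then
$$
\frac{D}{dt}\bigl(e^{2f}\dot y\bigr)=0,\qquad
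\dot v+\Lambda_vv=c\,e^{-2f}\grad f,\qquad c=e^{4f}g_F(\dot y,\dot y)=\mathrm{const}.
$$
The right hand side of the second equation is a function on $\bar B$ with values in $\eps V'$. Hence $v$ modulo $\eps$ solves the reduced Euler equation and exists for all $t$. So does the projection of $b(t)$ to $\bar B$. The right hand side is now a known function of $t$, and Lemma \ref{ode} shows that $v(t)$, and with it $b(t)$, exists for all $t$. The curve $y(t)$ is a geodesic of $F$ with parameter $\int e^{-2f}dt$, so it also exists for all $t$. This completes the proof of Theorem \ref{closed}. \qed

\section{An obstruction to compactness}\label{obstr}

In this section we prove Theorem \ref{obstruction}, so $L$ may have several eigenvalues. The proof combines a maximum principle for functions over $A_m$ (cf.\ \cite{Gai}) with an exactness argument of the kind used for compact quotients of homogeneous spaces \cite{KO}.

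Suppose that $M$ is closed and has holonomy group $H$ with $G^0_L\subset H\subset G_L$. The algebraic group $G_L$ has finitely many components, so after passing to a finite covering we may assume that $H=G^0_L$. In particular, $M$ is orientable.

The real generalised eigenspace of $\lambda$ is $V_\lambda=A_me_1\oplus A_me_2$. The corresponding factor of $G^0_L$ is the Abelian group $\exp(A_mE)$, where $E=E_{12}$ and $E^2=-\sigma_1\sigma_2$ on $V_\lambda$. We extend $E$ and the $A_m$-valued form $\omega(x,y)=x_1y_2-x_2y_1$ by zero on $V_\lambda^\perp$. They are $G^0_L$-invariant and so define parallel fields on $M$. By \eqref{linear}, the component of the curvature in $A_mE$ vanishes on $V_\lambda^\perp$ and is $A$-bilinear on $V_\lambda$. Therefore it equals
$$
K\,\omega(x,y)\,E,\qquad\mbox{where}\quad K=K_0+\eps K_1+\dots:M\to A_m .
$$
It suffices to show that $K_0\equiv0$. Indeed, the Ambrose--Singer theorem then gives $E\notin\hol$, a contradiction.

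\begin{lemma}
The function $K_0$ is constant.
\end{lemma}

\begin{proof}
The second Bianchi identity gives $dK\wedge\omega=0$. Evaluating on $(x,e_1,e_2)$, we get $dK(x)=x_1\,dK(e_1)+x_2\,dK(e_2)$. So $dK$ is $A$-linear on $V_\lambda$ and vanishes on $V_\lambda^\perp$.

If $\lambda\notin\R$, then $K_0$ is holomorphic along the leaves of $V_\lambda$ and constant along the complementary leaves of $V_\lambda^\perp$. Hence it is constant near each maximum point of $|K_0|$. Since $M$ is compact and connected, $K_0$ is constant.

If $\lambda\in\R$, then $m\ge2$, and for $x\in V_\lambda$ we have
$$
dK_0(\eps x)=0,\qquad dK_1(\eps x)=dK_0(x).
$$
If $K_0$ is not constant, then by Sard's theorem it has a non-empty regular level set. This is a compact hypersurface, and $\eps V_\lambda$ is tangent to it. At a maximum point of $K_1$ on this hypersurface we get $dK_0(x)=dK_1(\eps x)=0$ for all $x\in V_\lambda$. Thus $dK_0=0$ there, which contradicts regularity.
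\end{proof}

Put $c=1$ if $\lambda\in\R$, and $c=\sqrt{-1}$ otherwise. The equality $\exp(\xi E)=\mathrm{Id}$, $\xi\in A_m$, implies $\xi\in2\pi\mathbb Z$, and under our assumptions $\res(\eps^{-m}c)=0$. Hence
$$
\exp(\xi E)\mapsto\res(\eps^{-m}c\,\xi)
$$
defines a homomorphism $G^0_L\to\R$ that is trivial on the other factors. It associates with the holonomy bundle a principal $\R$-bundle with a connection, whose curvature is the $2$-form $g(cKE\,\cdot,\cdot)$. Every principal $\R$-bundle is trivial, so this form is exact.

Let $\eta=\overline{K_0}/c$, which is a constant. The form $g(\eta E\,\cdot,\cdot)$ is parallel, hence co-closed. By Stokes' theorem, its scalar product with an exact form has zero integral:
$$
0=\int_M\tr_\R(cKE\cdot\eta E)\,d\mathrm{vol}
=-\sigma_1\sigma_2\,|K_0|^2\,\dim_\R V_\lambda\cdot\mathrm{vol}(M).
$$
Thus $K_0=0$, and Theorem \ref{obstruction} is proved. \qed

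\section{Appendix: The case of four largest blocks}

Here we prove Proposition \ref{lie} under condition (i) when $k_1=4$ and $W_1$ is complex or indefinite. In this case the first integral used in Section \ref{groups} no longer gives completeness, and we use a group with a factor $\SL_2(A_{n_1})$.

If $\K=\R$, we may assume that $\sigma_1=-\sigma_2=\sigma_3=1$, after reordering $e_1,\dots,e_4$ and replacing $g$ by $-g$ if necessary. For either field, the plane spanned by $e_1,e_2$ then has a basis of null vectors $p,q$ with $\langle p,q\rangle=1$. Put $w=e_3+2e_4$, so that $\langle w,w\rangle=1+4\sigma_4\ne0$.

We define the Lie algebra $V$ as a direct sum of ideals $\goth s\oplus\goth n$. The ideal $\goth s$ is the $A$-span of $p,q,w$, with
$$
[w,p]=p,\qquad[w,q]=p-q,\qquad[p,q]=w .
$$
Replacing $q$ by $q-p/2$ shows that $\goth s\simeq\goth{sl}_2(A_{n_1})$. The ideal $\goth n$ is the $A$-span of $e_4,\dots,e_k$. Its bracket is the sum of $T_6,\dots,T_k$ and one more piece,
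\begin{equation}\label{extra}
[e_4,e_5]=\eps^{n_4-n_5}e_4 .
\end{equation}
In $\goth n$ we have $[[x,y],z]=\eps^{n_4-n_5}[x,y]_4\,z_5\,e_4$, where $[x,y]_4=\psi(x)y_5-x_5\psi(y)$ for a linear form $\psi$. The Jacobi identity follows, and $\goth n$ is nilpotent because $n_4>n_5$. We take $G=\SL_2(A_{n_1})\times N$, where $N$ is the simply connected group with Lie algebra $\goth n$.

\medskip

{\it Holonomy.} For $x,y\in W_1$, let $x\wedge y\in\goth g_{(4)}$ be the $A$-linear extension of the operator $z\mapsto\langle x,z\rangle y-\langle y,z\rangle x$ on $W_1$. The bracket of $\goth s$ contributes to $2\Lambda_p$, $2\Lambda_q$, $2\Lambda_3$, $2\Lambda_4$ the operators
$$
p\wedge w,\qquad -q\wedge w+2\,p\wedge e_3,\qquad q\wedge p,\qquad -2\sigma_4\,q\wedge p
$$
respectively. (These are skew-symmetric, so it is enough to check the identity $\Lambda_xy-\Lambda_yx=[x,y]$.)

The piece \eqref{extra} contributes $\sigma_4\res\,\eps^{-n_5}\bigl(\varphi(x)y_5-x_5\varphi(y)\bigr)z_4$ to $g([x,y],z)$, where $\varphi(x)=x_4-2x_3$. By \eqref{koszul}, it adds $\sigma_4E_{45}$ to $\Lambda_3$, a combination of $E_{35}$ and $E_{45}$ to $\Lambda_4$, and a multiple of $E_{34}$ to $\Lambda_5$. It does not affect $\Lambda_p$, $\Lambda_q$ or $\Lambda_j$ for $j\ge6$. In particular, \eqref{chain} still holds.

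We have $[2\Lambda_p,2\Lambda_q]=\langle w,w\rangle\,q\wedge p$. The two summands of $2\Lambda_q$ are eigenvectors of $\mathrm{ad}(q\wedge p)$ with eigenvalues $-1$ and $1$. So $\goth k$ contains $p\wedge w$, $q\wedge w$ and $p\wedge e_3$, which generate $\so(W_1)$. Thus $\goth g_{(4)}\subset\goth k$. Next, $\Lambda_3$ gives $E_{45}\in\goth k$, and \eqref{chain} gives $\goth k=\goth g_L$.

Suppose that $\hol\ne\goth g_L$. Since $\goth g_L$ is perfect, there is a homomorphism $\pi$ of $\goth g_L$ onto a simple Lie algebra with $\pi(\hol)=0$. The projection $\goth g_L\to\bigoplus_a\so(W_a)$ has nilpotent kernel, so $\pi$ factors through it. By Lemma \ref{nomizu}, $\pi\circ\Lambda$ is a surjective homomorphism, and so it vanishes on $\goth n$. The algebra $\goth s$ is generated by $Ap+Aq$, which $\Lambda$ maps into $\goth g_{(4)}$. Therefore $\pi$ is surjective on $\so(W_1)$ and vanishes on the other summands $\so(W_a)$. It follows that
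$$
0=\pi(\Lambda_4)=-\sigma_4\,\pi(q\wedge p).
$$
But the ideal of $\so(W_1)$ generated by $q\wedge p$ contains $p\wedge x$ and $q\wedge x$ for all $x\perp p,q$, and so is the whole of $\so(W_1)$. This contradiction proves 1).

\medskip

{\it Completeness.} Write $v=\alpha p+\beta q+v_3e_3+\dots+v_ke_k$. Modulo $\eps$, equation \eqref{euler} gives
$$
\dot v_4=0,\qquad\dot\beta=-2\sigma_4v_4\beta,\qquad\dot v_3=-\beta^2,\qquad\dot\alpha=2\sigma_4v_4\alpha+\beta v_3 .
$$
Solved in this order, these equations are linear. The components $v_7,v_{10},\dots$ are constant, and the remaining equations are then linear too. This proves 2).

\medskip

{\it Lattice.} The factor $N$ is covered by Malcev's theorem, as in Section \ref{groups}. For the other factor, take an order in a quaternion division algebra, over $\mathbb Q$ and split over $\R$ if $\K=\R$, and over $\mathbb Q(\sqrt{-1})$ if $\K=\CC$. Its elements of norm one form a cocompact lattice $\Gamma_0\subset\SL_2(\K)$ \cite[Chapter 8]{MR}. Its elements of trace zero form a $\Gamma_0$-invariant lattice $\goth l\subset\goth{sl}_2(\K)$ that is closed under the bracket.

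We have $\SL_2(A_{n_1})=\SL_2(\K)\ltimes U$, where $U=\exp(\eps\goth s)$ is simply connected and nilpotent. By Malcev's theorem, $\exp\bigl(\sum_{r\ge1}\eps^r\goth l\bigr)$ generates a cocompact lattice $\Gamma_1\subset U$, and $\Gamma_0$ normalises it. Then $\Gamma_0\ltimes\Gamma_1$ is a cocompact lattice in $\SL_2(A_{n_1})$ whose image in $\SL_2(\K)$ is $\Gamma_0$. This proves 3). \qed

\end{document}
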